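\documentclass[11pt]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\am}{\mathcal{W}(p)^{A_m}}
\newcommand{\triplet}{\mathcal{W}(p)}

\begin{document}

\title{Cyclic orbifolds of the triplet vertex algebra $\triplet$: a short proof of $C_2$-cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c, Lin and Milas proved that the cyclic orbifolds $\am$ of the triplet vertex algebra are $C_2$-cofinite for all $p\geq 2$ and $m\geq 1$. We give an elementary proof that starts from the definition of $\triplet$. Its main tool is a product formula for one linear functional on the lattice vertex algebra, which reduces the required non-vanishing statement to a single binomial coefficient. The proof uses no constant term identity and no Zhu algebra, and it does not assume that $\triplet$ is simple or $C_2$-cofinite.
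\end{abstract}

\maketitle

\section{Introduction}

The triplet vertex algebras $\triplet$, $p\geq2$, are the basic examples of vertex operator algebras that are $C_2$-cofinite without being rational \cite{am,cf}. Each is a subalgebra of a rank one lattice vertex algebra, from which it inherits an action of the cyclic group $A_m$ of order $m$. Adamovi\'c, Lin and Milas began their study of the $ADE$ orbifolds of $\triplet$ with the following result \cite[Theorem 1.2]{alm}, which is the subject of this note.

\begin{theorem}\label{main}
For all $p\geq2$ and $m\geq1$, the vertex operator algebra $\am$ is $C_2$-cofinite.
\end{theorem}

Two routes to this theorem are known. The proof in \cite{alm} combines three inputs. The first is a strong generation theorem for $\am$. The second is a presentation of the $C_2$-algebra of the singlet vertex algebra, deduced from the computation of its Zhu algebra in \cite{a}. The third is the non-vanishing of a $2m$-fold residue, obtained from the Morris constant term identity \cite{mo}.

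The other route is general orbifold theory. For a simple $C_2$-cofinite vertex operator algebra $V$ of CFT type, $V^G$ is $C_2$-cofinite when $G$ is finite and solvable, by Miyamoto \cite{mi}, and for every finite $G$, by a recent preprint of Riesen \cite{r}. These results go far beyond Theorem \ref{main} and their proofs are correspondingly longer. To apply them one must also know, from \cite{am}, that $\triplet$ is simple and $C_2$-cofinite.

Our proof uses none of these results. Let $\chi$ be the functional on the lattice vertex algebra that sets $\alpha(-1)$ and $e^\alpha$ equal to $1$ and all other oscillators equal to $0$. For vectors $u,v$ of charges $k,l$, the definition of vertex operators gives
$$\chi(Y(u,x)v)=x^{2pkl}\exp(kx)\,\bigl(\chi(u)\chi(v)+\text{finitely many negative powers of }x\bigr).$$
We use this formula three times. For $k,l>0$ it shows that $\chi(Q^{2n}e^{-n\alpha})/(2n)!$ is a geometric progression in $n$, where $Q$ is the screening operator. So all these numbers are nonzero once the one with $n=1$ is, and this replaces the Morris identity. For $k=l=0$ it shows that $\chi$ vanishes on the $C_2$-subspace of the singlet algebra. Together with the parity of conformal weights, this replaces the Zhu algebra. For $k=-m$, $l=m$ it produces the relation that makes the conformal vector nilpotent modulo $C_2(\am)$.

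Two ideas are borrowed. Specializing the oscillators in $Y(e^{-m\alpha},x)Q^{2m}e^{-m\alpha}$, and observing that the exponential factor prevents the resulting series from terminating, is due to \cite[Section 3]{alm}. The induction in Proposition \ref{span} adapts the proof of \cite[Proposition 1.3]{am}. Both arguments are given in full below. Our contribution is the first two uses of the formula.

Section \ref{prelim} fixes notation, Section \ref{functional} treats the functional $\chi$, and Section \ref{orbifold} proves the theorem.

\section{The triplet vertex algebra $\triplet$}\label{prelim}

Let $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=2p$, let $M(1)=\C[\alpha(-1),\alpha(-2),\dots]$, and let
$$V_L=\bigoplus_{k\in\Z}M(1)\otimes e^{k\alpha}$$
be the lattice vertex algebra, with trivial cocycle \cite{ll}. Vectors in the $k$-th summand are said to have \emph{charge} $k$. On that summand $\alpha(0)=2pk$, and $\alpha(r)=2pr\,\partial/\partial\alpha(-r)$ for $r>0$. With $\alpha(x)=\sum_{r\in\Z}\alpha(r)x^{-r-1}$, the vertex operators are
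\begin{gather}
Y(e^{k\alpha},x)=\exp\Bigl(k\sum_{r>0}\frac{\alpha(-r)}{r}x^{r}\Bigr)\,e^{k\alpha}x^{k\alpha(0)}\exp\Bigl(-k\sum_{r>0}\frac{\alpha(r)}{r}x^{-r}\Bigr),\label{vo1}\\
Y\bigl(\alpha(-r_1-1)\cdots\alpha(-r_s-1)e^{k\alpha},x\bigr)=\ :\prod_{i=1}^s\frac{\partial_x^{r_i}\alpha(x)}{r_i!}\;Y(e^{k\alpha},x):\qquad(r_i\geq0).\label{vo2}
\end{gather}
Normal ordering places $\alpha(r)$ to the left of $Y(e^{k\alpha},x)$ if $r<0$ and to the right if $r\geq0$.

The conformal vector is $\omega=\frac1{4p}\alpha(-1)^2\vac+\frac{p-1}{2p}\alpha(-2)\vac$. For it, $e^{k\alpha}$ is a Virasoro singular vector of weight $pk^2-(p-1)k$, the lowest weight that occurs in charge $k$. The screening operator $Q=\operatorname{Res}_xY(e^\alpha,x)$ is the zero mode of a singular vector of weight one. Hence it is a derivation of $V_L$ that commutes with the Virasoro algebra. It raises charge by one. For integers $n,k$ with $|k|\leq n$, put
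$$u_{n,k}=Q^{n+k}e^{-n\alpha},\qquad E^{(n)}=u_{n,n},\qquad F^{(n)}=u_{n,-n}=e^{-n\alpha},\qquad H=u_{1,0}.$$
The vector $u_{n,k}$ has charge $k$ and weight $h_n=pn^2+(p-1)n$, and it is killed by $L(r)$ for $r>0$. Moreover
\begin{equation}\label{top}
QE^{(n)}=0,
\end{equation}
because the lowest weight in charge $n+1$ is $h_n+2n+1$.

As in \cite{alm}, the triplet vertex algebra is defined to be the Virasoro submodule generated by these vectors:
\begin{equation}\label{def}
\triplet=\sum_{|k|\leq n}\mathcal U^-u_{n,k},
\end{equation}
where $\mathcal U^-$ is the unital algebra generated by the $L(-r)$, $r\geq1$. It is a vertex subalgebra of $V_L$, equal to the kernel of the short screening operator \cite[Proposition 1.3(i)]{am}. That \eqref{def} is a subalgebra is presupposed by the statement of Theorem \ref{main}, and it is the only fact about $\triplet$ that we quote.

We record two consequences of the Leibniz rule. Let $|i|\leq a$, $|j|\leq b$ and $(n,k)=(a+b,i+j)$. By \eqref{top}, only one term survives when $Q^{n-k}$ is distributed over $u_{a,i}$ and $u_{b,j}$:
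\begin{equation}\label{leibniz}
Q^{n-k}\,Y(u_{a,i},x)u_{b,j}=\binom{n-k}{a-i}Y(E^{(a)},x)E^{(b)}.
\end{equation}
By \eqref{vo1}, $Y(e^{-a\alpha},x)e^{-b\alpha}\in x^{2pab}(e^{-n\alpha}+xV_L[[x]])$. So the case $i=-a$, $j=-b$ gives
\begin{equation}\label{EE}
\binom{2n}{2a}Y(E^{(a)},x)E^{(b)}\in x^{2pab}\bigl(E^{(n)}+xV_L[[x]]\bigr).
\end{equation}

\section{A linear functional on $V_L$}\label{functional}

Define $\chi:V_L\to\C$ by
$$\chi\bigl(P(\alpha(-1),\alpha(-2),\alpha(-3),\dots)\,e^{k\alpha}\bigr)=P(1,0,0,\dots),$$
and apply it to formal series coefficient by coefficient.

\begin{lemma}\label{product}
If $u,v\in V_L$ have charges $k,l$, then
$$\chi(Y(u,x)v)=x^{2pkl}\exp(kx)\,g(x^{-1})$$
for a polynomial $g$ with $g(0)=\chi(u)\chi(v)$.
\end{lemma}

\begin{proof}
By linearity we may take $u$ to be the monomial in \eqref{vo2}. Under $\chi$ the operators standing on the left become scalars: the creation part of $\partial_x^{r}\alpha(x)/r!$ becomes $\delta_{r,0}$, the first exponential in \eqref{vo1} becomes $\exp(kx)$, and $e^{k\alpha}$ becomes $1$. The operator $x^{k\alpha(0)}$ contributes $x^{2pkl}$. What remains is $\chi$ applied to
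$$\exp\Bigl(-k\sum_{r>0}\frac{\alpha(r)}{r}x^{-r}\Bigr)\prod_{i=1}^s\Bigl(\delta_{r_i,0}+\frac{1}{r_i!}\sum_{r\geq0}\alpha(r)\,\partial_x^{r_i}(x^{-r-1})\Bigr)v.$$
This is a polynomial in $x^{-1}$ with constant term $\bigl(\prod_i\delta_{r_i,0}\bigr)v=\chi(u)v$.
\end{proof}

\begin{lemma}\label{nonzero}
$\chi(E^{(n)})\neq0$ for all $n\geq1$. In particular, $E^{(n)}\neq0$.
\end{lemma}

\begin{proof}
Let $n=a+b$. Apply $\chi$ to \eqref{EE} and divide by $x^{2pab}\exp(ax)$. Lemma \ref{product} gives
$$\binom{2n}{2a}g(x^{-1})\in\chi(E^{(n)})+x\C[[x]],\qquad g(0)=\chi(E^{(a)})\chi(E^{(b)}).$$
Comparing constant terms, we get
\begin{equation}\label{mult}
\chi(E^{(n)})=\binom{2n}{2a}\chi(E^{(a)})\chi(E^{(b)}).
\end{equation}
It therefore suffices to treat $n=1$. By \eqref{vo1},
$$\chi\bigl(Y(e^\alpha,y)Y(e^\alpha,z)e^{-\alpha}\bigr)=(yz)^{-2p}(y-z)^{2p}\exp(y+z).$$
Hence $(2p-2)!\,\chi(E^{(1)})$ is the coefficient of $(yz)^{2p-1}$ in
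$$(y-z)^{2p}(y+z)^{2p-2}=(y^2-2yz+z^2)(y^2-z^2)^{2p-2}.$$
Since $2p-1$ is odd, only the term $-2yz$ of the first factor contributes. The coefficient is $2(-1)^p\binom{2p-2}{p-1}\neq0$.
\end{proof}

\begin{remark}
The proof gives $\chi(E^{(n)})=(-1)^{pn}(2n)!/((p-1)!)^{2n}$. We claim no novelty for this value: singular vectors in Fock modules are multiples of Jack polynomials \cite{my}, whose norms and specializations are known. The point is that \eqref{mult} makes that theory unnecessary here.
\end{remark}

\section{The $C_2$-algebra of $\am$}\label{orbifold}

For $m\geq0$, let $W_m$ be the subalgebra of $\triplet$ spanned by the vectors whose charge lies in $m\Z$. The Virasoro algebra preserves charge, so
$$W_m=\sum_{|k|\leq n,\ k\in m\Z}\mathcal U^-u_{n,k}.$$
For $m\geq1$ the group $A_m$ is generated by $\exp(\pi i\alpha(0)/pm)$, which acts in charge $k$ as $\exp(2\pi ik/m)$. Thus $W_m=\am$. (The other subgroups of type $A_m$ are conjugate to this one and have isomorphic fixed point algebras.) We also allow $m=0$. Then $W_0=\triplet\cap M(1)$ is the singlet algebra, and $E^{(0)}=F^{(0)}=\vac$.

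For a vertex operator algebra $V$, write $C_2(V)=\operatorname{span}\{u_{-2}v: u,v\in V\}$, and write $\overline v$ for the class of $v$ in $\mathcal P(V)=V/C_2(V)$. This quotient is a graded commutative algebra with product $\overline u\,\overline v=\overline{u_{-1}v}$ \cite{z}. By the $L(-1)$-derivative property, the coefficients of all positive powers of $x$ in $Y(u,x)v$ lie in $C_2(V)$. In particular $C_2(V)$ contains $L(-1)v=v_{-2}\vac$ and $L(-r)v$ for $r\geq3$, while $\overline{L(-2)v}=\overline\omega\,\overline v$. So the image of $\mathcal U^-v$ in $\mathcal P(V)$ is $\C[\overline\omega]\,\overline v$.

\begin{proposition}\label{span}
For $m\geq0$, the classes of $\vac$, $H$, $E^{(m)}$ and $F^{(m)}$ generate $\mathcal P(W_m)$ as a $\C[\overline\omega]$-module.
\end{proposition}

\begin{proof}
The module is generated by the $\overline{u_{n,k}}$ with $|k|\leq n$ and $k\in m\Z$. Let $(n,k)$ be such a pair, other than $(0,0)$, $(1,0)$ and $(m,\pm m)$. By induction on $n$, it suffices to show that
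\begin{equation}\label{reduce}
\overline{u_{n,k}}\in\sum_{|k|\leq l<n}\C[\overline\omega]\,\overline{u_{l,k}}.
\end{equation}
Write $(n,k)=(a,i)+(b,j)$, with $(a,i)=(1,0)$ if $|k|<n$ and $(a,i)=(m,\pm m)$ if $k=\pm n$. Then $a,b\geq1$, $|j|\leq b$, and $u_{a,i},u_{b,j}\in W_m$. Hence the coefficient $w$ of $x^{2pab}$ in $Y(u_{a,i},x)u_{b,j}$ lies in $C_2(W_m)$. It has charge $k$ and weight $h_a+h_b+2pab=h_n$. Since $h_l$ increases strictly with $l$, \eqref{def} gives
$$w=c\,u_{n,k}+w',\qquad c\in\C,\quad w'\in\sum_{|k|\leq l<n}\mathcal U^-u_{l,k}.$$
By \eqref{top}, $Q^{n-k}w'=0$. By \eqref{leibniz} and \eqref{EE}, $Q^{n-k}w$ is a nonzero multiple of $E^{(n)}$, so it is nonzero by Lemma \ref{nonzero}. Therefore $c\neq0$, and $\overline w=0$ yields \eqref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\geq1$. By Proposition \ref{span}, it suffices to show that $\overline\omega$ is nilpotent in $\mathcal P(W_m)$. Write
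$$x^{2pm^2}\,Y(F^{(m)},x)E^{(m)}=\sum_{s\in\Z}w_sx^s.$$
The vector $w_s$ lies in $W_0$ and has weight $s+2m(p-1)$. It lies in $C_2(W_m)$ when $s>2pm^2$. By Lemmas \ref{product} and \ref{nonzero},
$$\sum_s\chi(w_s)x^s=\exp(-mx)\,(g_0+g_1x^{-1}+\dots+g_dx^{-d}),\qquad g_0=\chi(E^{(m)})\neq0.$$
For $s\geq0$ this says that
$$\chi(w_s)=\frac{(-m)^s}{(s+d)!}\,q(s),\qquad q(s)=\sum_{j=0}^dg_j(-m)^j\prod_{i=j+1}^d(s+i).$$
The polynomial $q$ has degree $d$ and leading coefficient $g_0\neq0$. So we can choose an even $s>2pm^2$ with $\chi(w_s)\neq0$.

The weight of $w_s$ is then even, say $2t$, whereas $H$ has odd weight $2p-1$. Proposition \ref{span}, applied to $W_0$, therefore gives
$$w_s\in c\,L(-2)^t\vac+C_2(W_0)\qquad\text{for some }c\in\C.$$
Lemma \ref{product} with $k=l=0$ shows that $\chi(u_{-2}v)=0$ for all $u,v\in W_0$. As $\chi(w_s)\neq0$, we must have $c\neq0$. Finally, $C_2(W_m)$ contains both $w_s$ and $C_2(W_0)$, so $\overline\omega^{\,t}=0$ in $\mathcal P(W_m)$.
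\end{proof}

\begin{remark}
The proof is effective. There are no negative weights in $W_0$, so we may take $d\leq2m(p-1)$. One of the first $d+1$ even integers above $2pm^2$ is not a root of $q$. Hence
$$\overline\omega^{\,N}=0\quad\text{and}\quad\dim\mathcal P(\am)\leq4N,\qquad N=pm^2+3m(p-1)+1.$$
\end{remark}

\begin{remark}
The case $m=1$ reproves the $C_2$-cofiniteness of $\triplet$ itself. For example, if $p=2$ and $m=1$, then $E^{(1)}=(2\alpha(-1)^2-4\alpha(-2))e^\alpha$, $(g_0,g_1,g_2)=(2,16,16)$ and $q(s)=2(s+1)(s-6)$. The first admissible value is $s=8$. It gives $\overline\omega^{\,5}=0$, which is the relation $\overline\omega^{\,3p-1}=0$ of \cite[Section 3]{am}.
\end{remark}

\end{document}
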